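\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ot}{\otimes}
\newcommand{\pre}{\mathrm{pre}}
\renewcommand{\O}{\mathscr{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\YD}{YD}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}

\title[Duality for Hopf-Galois actions on division algebras]{Duality for Hopf-Galois actions on central simple division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
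We prove that a finite-dimensional complex Hopf algebra admits a Hopf-Galois action on a central simple division algebra if and only if its dual does. The proof rests on a general criterion: an action on a finite-dimensional simple algebra with simple invariants can be converted into an action on a division algebra whenever the centralizer of the invariants is a division algebra. As an application we determine which pointed Hopf algebras of odd dimension, with arbitrary group of grouplikes, admit Hopf-Galois actions on central simple division algebras. They are exactly those of Cartan type. In particular, such actions exist for all pointed Hopf algebras of dimension prime to $6$. They also exist for all the generalized small quantum groups of Andruskiewitsch and Schneider.
\end{abstract}

\maketitle

\section{Introduction}

Cuadra and Etingof asked which finite-dimensional Hopf algebras act inner faithfully on a division algebra that is finite over its center \cite[Question 1.1]{CE}. If one asks in addition that the division algebra be Hopf-Galois over its invariants, this becomes an inverse Galois problem for Hopf algebras. Let us call a finite-dimensional complex Hopf algebra \emph{realizable} if it admits a Hopf-Galois action on a central simple division algebra. Our main result is that this problem is symmetric under duality.

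\begin{theorem}\label{thm:dual}
A finite-dimensional Hopf algebra $H$ is realizable if and only if $H^\ast$ is realizable.
\end{theorem}

Nothing is assumed about the structure of $H$. The theorem turns coactions into actions, and coactions are easy to come by, since $H$ coacts on every Hopf algebra which maps onto it. We use this to solve the problem for pointed Hopf algebras of odd dimension.

\begin{theorem}\label{thm:pointed}
Let $H$ be a finite-dimensional pointed Hopf algebra with infinitesimal braiding $V$.
\begin{enumerate}
\item[(i)] Suppose $\dim H$ is odd. Then $H$ is realizable if and only if $V$ is of Cartan type. In particular, $H$ is realizable whenever $\dim H$ is prime to $6$.
\item[(ii)] Suppose the group of grouplikes is abelian and $V$ is of Cartan type. Then $H$ is realizable, whatever its dimension.
\end{enumerate}
The same statements hold for $H^\ast$.
\end{theorem}

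Hopf-Galois actions of dual group algebras and of twisted group algebras were given in \cite{CE}. The closest earlier work is that of Etingof and Negron \cite{EN}, who construct inner faithful actions for several families of pointed Hopf algebras with abelian group of grouplikes. Their actions are Hopf-Galois for the generalized Taft algebras $T(n,m,0)$ and for the small quantum groups $u_q(\mathfrak g)$. They are not Hopf-Galois for $T(n,m,1)$, nor for bosonizations of Cartan type outside type $A_1$. For the algebras $u(\mathcal D)$ of \cite{AS}, they obtain an inner faithful action when the skew primitives generate the representation category of the grouplikes. Theorem~\ref{thm:pointed} gives Hopf-Galois actions in all of these cases with no hypothesis on generation, and it allows nonabelian groups.

The idea behind Theorem~\ref{thm:dual} is as follows. If $H$ has a Hopf-Galois action on $Q$, then $H^\ast$ has one on $Q\# H$. This is a matrix algebra over $Q^H$, so it is far from being a division algebra. However, the centralizer of its invariants is a division algebra. We show in Theorem~\ref{thm:form} that this is all that matters: after passing to sufficiently large matrices, a generic twisted form of such a module algebra has no zero divisors. The index computation uses the equivariant method of Merkurjev \cite{Me} (see also \cite{KM}) and the Brauer classes which Tits attached to representations \cite{Ti}.

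Theorem~\ref{thm:form} applies to actions which are not Hopf-Galois as well. In Section~\ref{sect:example} we use it to show that the rank of a division algebra over its invariants need not divide $\dim H$. We do not classify realizable Hopf algebras in general. In particular, we do not treat non-Cartan braidings in even dimension, and we do not know whether realizability is preserved by Drinfeld twists.

\tableofcontents

\section{Preliminaries}

\subsection{Conventions}

The ground field is $\C$. An action of a Hopf algebra on an algebra means a left module algebra structure, and a coaction means a right comodule algebra structure. For finite-dimensional $H$ we identify actions of $H$ with coactions of $H^\ast$. A \emph{central simple division algebra} is a division $\C$-algebra which is finite over its center. We write $Z(A)$ for the center of $A$, and $C_A(P)$ for the centralizer of a subalgebra $P$.

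\subsection{Hopf-Galois actions}

A coaction of $H$ on $A$ has a canonical map
\[
A\ot A\to A\ot H,\qquad a\ot b\mapsto ab_0\ot b_1.
\]
When $H$ is finite-dimensional, $A$ is Hopf-Galois over its coinvariants if and only if this map is surjective \cite[Theorem 8.3.1]{Mo}. We call an action Hopf-Galois if the corresponding coaction is.

\begin{theorem}[{\cite[Theorem 3.3]{CFM}, \cite[\S 8.3]{Mo}}]\label{thm:cfm}
Let a finite-dimensional Hopf algebra $H$ act on a division algebra $Q$. Then $Q^H$ is a division algebra and $\rank_{Q^H}Q\leq\dim H$. The action is Hopf-Galois if and only if the natural map $Q\# H\to\End(Q_{Q^H})$ is an isomorphism.
\end{theorem}

In particular, Hopf-Galois actions on division algebras are faithful.

By Posner's theorem, a PI domain $U$ is an Ore domain and $\Frac(U)$ is a central simple division algebra.

\begin{theorem}[{\cite[Theorem 2.2]{SV}}]\label{thm:sv}
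A Hopf action on a PI domain $U$ extends uniquely to $\Frac(U)$.
\end{theorem}

\subsection{Central invariants}

If $H$ acts on a simple algebra $A$, then $Z(A)\cap A^H$ is a field.

\begin{lemma}\label{lem:faithful}
Let a finite-dimensional Hopf algebra $H$ act on a simple algebra $A$, and take $K=Z(A)\cap A^H$. Then $A$ is a faithful module over $A\ot_K(A^H)^{op}$. If $A$ is a central simple division algebra, then $\dim_KA<\infty$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_r\in A^H$ be linearly independent over $K$, and consider
\[
N=\Big\{(a_i)\in A^r:\ \sum_i a_ixb_i=0\ \text{ for all }x\in A\Big\}.
\]
This is an $A$-subbimodule of $A^r$. It is $H$-stable, since
\[
\sum_i(h\cdot a_i)xb_i=h_1\cdot\Big(\sum_ia_i(S(h_2)\cdot x)b_i\Big).
\]
Suppose $N\neq0$, and take a nonzero $a=(a_i)\in N$ of minimal support. As $A$ is simple, we may assume that some $a_i$ equals $1$. The elements $ya-ay$ and $h\cdot a-\epsilon(h)a$ of $N$ then have smaller support, and so vanish. Hence all $a_i$ lie in $K$, and setting $x=1$ contradicts the independence of the $b_i$. This proves faithfulness.

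It follows that multiplication $Z(A)\ot_KA^H\to A$ is injective, so that $\dim_KA^H\leq\dim_{Z(A)}A$. The last claim now follows from Theorem~\ref{thm:cfm}.
\end{proof}

The finiteness assertion is also contained in \cite{E}.

\section{Actions of dual Hopf algebras}

\subsection{A criterion for actions on division algebras}

The next result is the main tool of the paper. We prove it in Section~\ref{sect:proof}.

\begin{theorem}\label{thm:form}
Let a finite-dimensional Hopf algebra $H$ act on a simple algebra $A$ which is finite-dimensional over $K=Z(A)\cap A^H$. Suppose that $A^H$ is simple and that $C_A(A^H)$ is a division algebra. Then there exist an integer $m\geq1$, fields $K\subset F\subset E$, and a finite-dimensional division $F$-algebra $Q$ with an $F$-linear action of $H$, such that
\[
E\ot_FQ\cong E\ot_KM_m(A)
\]
as $H$-module algebras over $E$. Here $H$ acts on $M_m(A)$ entrywise.
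\end{theorem}

\begin{corollary}\label{cor:criterion}
In the situation of Theorem~\ref{thm:form} we have
\[
\rank_{Q^H}Q=\dim_KA/\dim_KA^H,
\]
and the action on $Q$ is inner faithful, respectively Hopf-Galois, exactly when the action on $A$ is. Consequently, $H$ has an inner faithful (respectively Hopf-Galois) action on a central simple division algebra if and only if it has one on some algebra $A$ as in Theorem~\ref{thm:form}.
\end{corollary}

\begin{proof}
Passing to matrices and extending scalars change neither the annihilator in $H$, nor the ratio of dimensions, nor the surjectivity of the canonical map. For the remaining implication, a central simple division algebra with an $H$-action itself satisfies the hypotheses of Theorem~\ref{thm:form}, by Lemma~\ref{lem:faithful}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dual}}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $H$ have a Hopf-Galois action on a central simple division algebra $Q$, and take $A=Q\# H$. The coaction $a\# h\mapsto a\# h_1\ot h_2$ gives an action of $H^\ast$ on $A$ with invariants $Q$. This action is Hopf-Galois, since the canonical map sends $(1\# S(h_1))\ot(1\# h_2)$ to $1\ot h$.

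By Theorem~\ref{thm:cfm} we have $A\cong\End(Q_{Q^H})$, so $A$ is simple. By Lemma~\ref{lem:faithful} it is finite-dimensional over $Z(Q)\cap Q^H$, and this field consists of central $H^\ast$-invariants of $A$.

An endomorphism of $Q$ which commutes with all left multiplications is right multiplication by some $c\in Q$. It is right $Q^H$-linear precisely when $c$ commutes with $Q^H$. Therefore
\[
C_A(A^{H^\ast})=C_A(Q)\cong C_Q(Q^H)^{op},
\]
which is a division algebra. So $H^\ast$ is realizable, by Corollary~\ref{cor:criterion}. The converse follows from $H^{\ast\ast}\cong H$.
\end{proof}

\subsection{Coactions on PI domains}

\begin{proposition}\label{prop:pi}
Suppose a finite-dimensional Hopf algebra $H$ coacts on a PI domain $U$, with surjective canonical map. Then $H$ and $H^\ast$ are both realizable.
\end{proposition}

\begin{proof}
The coaction extends to $Q=\Frac(U)$ by Theorem~\ref{thm:sv}. The image of the canonical map for $Q$ is a left $Q$-subspace of $Q\ot H$ which contains $1\ot H$, so the map is surjective. Thus $H^\ast$ is realizable, and so is $H$ by Theorem~\ref{thm:dual}.
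\end{proof}

\begin{corollary}\label{cor:quotient}
Let $U$ be a Hopf algebra which is a PI domain. Then every finite-dimensional quotient Hopf algebra $H$ of $U$ is realizable, as is its dual.
\end{corollary}

\begin{proof}
The projection $\pi:U\to H$ defines a coaction on $U$, and the canonical map sends $S(u_1)\ot u_2$ to $1\ot\pi(u)$.
\end{proof}

For example, every generalized Taft algebra $T(n,m,\alpha)$ is a quotient of the PI domain $\C\langle g^{\pm1},x\rangle/(gx-qxg)$, and is therefore realizable.

\section{Actions of finite Cartan type algebras and their liftings}\label{sect:cartan}

\subsection{Cartan type over an arbitrary finite group}

Let $G$ be a finite group and let $V$ be a finite-dimensional object in the category $\YD(G)$ of Yetter-Drinfeld modules. We call a basis $x_1,\dots,x_\theta$ of $V$ \emph{adapted} if
\begin{itemize}
\item each $x_i$ is homogeneous, say of degree $g_i$, and $g_i\cdot x_j=q_{ij}x_j$ for scalars $q_{ij}$;
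\item $G$ permutes the lines $\C x_i$.
\end{itemize}
In this case the $g_i$ generate an abelian normal subgroup $G_0$, which acts on $x_j$ by a character $\chi_j$ with $\chi_j(g_i)=q_{ij}$. The permutations of the indices induced by $G$ preserve the matrix $[q_{ij}]$. When $G$ is abelian an adapted basis always exists.

Recall that $V$ is of \emph{Cartan type} if all $q_{ii}\neq1$ and
\[
q_{ij}q_{ji}=q_{ii}^{a_{ij}}\quad\text{with}\quad 0\leq-a_{ij}<\ord(q_{ii})\qquad(i\neq j).
\]
We set $a_{ii}=2$. The Nichols algebra $B(V)$ is then finite-dimensional if and only if $[a_{ij}]$ is a Cartan matrix of finite type \cite{H06}, and in that case we say $V$ is of \emph{finite Cartan type}.

\begin{theorem}\label{thm:cartan}
Suppose $V\in\YD(G)$ has an adapted basis and is of finite Cartan type. Then every cocycle deformation of $B(V)\rtimes G$ is realizable.
\end{theorem}

We prove this by constructing a PI domain to which Proposition~\ref{prop:pi} applies.

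\subsection{The pre-Nichols algebra}

Let $R^\pre=TV/I$ be Angiono's distinguished pre-Nichols algebra. We need the following properties of it.

\begin{theorem}[{\cite{An}}]\label{thm:pre}
For $V$ of finite Cartan type, $R^\pre$ is an $\mathbb N^\theta$-graded braided Hopf algebra which maps onto $B(V)$. It has a filtration whose associated graded algebra is a skew polynomial ring on the root vectors, and suitable powers of the root vectors are central. In particular, $R^\pre$ is a domain which is finite over its center.
\end{theorem}

The last assertion also appears in the proof of \cite[Lemma 5.1]{EN}, under restrictions on the orders of the $q_{ii}$. The ideal $I$ is generated by homogeneous relations which are prescribed by the matrix $[q_{ij}]$, independently of the numbering of the vertices. It is therefore $G$-stable, and $R^\pre$ is a Hopf algebra in $\YD(G)$. We take $H^\pre=R^\pre\rtimes G$.

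Let $\sigma$ be a normalized Hopf $2$-cocycle on $B(V)\rtimes G$, and let $H=(B(V)\rtimes G)_\sigma$ be the deformation, with product $\sigma(a_1,b_1)a_2b_2\sigma^{-1}(a_3,b_3)$. Pull $\sigma$ back to $H^\pre$, and let $T$ be the vector space $H^\pre$ with product
\[
a\ast b=a_1b_1\,\sigma^{-1}(a_2,b_2).
\]
The comultiplication makes $T$ into an $(H^\pre,H^\pre_\sigma)$-bi-Galois object \cite{Sch}. Composing the left coaction with $H^\pre\to\C G$ gives an algebra grading $T=\bigoplus_{g\in G}T_g$. Composing the right coaction with $H^\pre_\sigma\to H$ gives a coaction of $H$ on $T$. This coaction preserves each $T_g$, and its canonical map is surjective.

\begin{lemma}\label{lem:T}
The algebra $T$ is PI, each $T_g$ contains a unit, and $T_1$ is a domain.
\end{lemma}

\begin{proof}
Let $\bar T$ be the finite-dimensional algebra obtained from $B(V)\rtimes G$ by the same one-sided twist. Then $a\mapsto a_1\ot\bar a_2$ embeds $T$ in the PI algebra $H^\pre\ot\bar T$. The element $g\in T_g$ is a unit, since $g\ast g^{-1}$ and $g^{-1}\ast g$ are nonzero scalars.

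For $r\in R^\pre$ of degree $\alpha\in\mathbb N^\theta$, put $g_\alpha=\prod g_i^{\alpha_i}$ and $[r]=rg_\alpha^{-1}$. We have $rg\in T_{g_\alpha g}$, so $r\mapsto[r]$ extends to a linear isomorphism $R^\pre\to T_1$. The comultiplication of $H^\pre$ is graded, and the part of $\Delta(rg)$ whose second factor has degree $0$ is $rg\ot g$. Hence, for $r$ and $s$ of degrees $\alpha$ and $\beta$,
\[
[r]\ast[s]=\kappa(\alpha,\beta)[rs]+\text{terms of lower total degree},
\]
where $\kappa(\alpha,\beta)$ is a nonzero scalar. Order $\mathbb N^\theta$ by total degree and then lexicographically. As $R^\pre$ is a domain, comparing leading terms shows that $T_1$ is a domain.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cartan}}

It remains to remove the torsion coming from $G$. We follow an argument of Brown for group algebras, recorded in \cite[\S 2]{CE}. Write $G=\mathcal F/\mathcal N$ with $\mathcal F$ free of finite rank. By a theorem of Higman \cite{Hi}, the finitely generated abelian-by-finite group $\Lambda=\mathcal F/[\mathcal N,\mathcal N]$ is torsion-free. We will use the fact that any crossed product of a division ring by such a group is a domain \cite{KLM}.

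\begin{proof}[Proof of Theorem~\ref{thm:cartan}]
Write $\gamma\mapsto\bar\gamma$ for the projection $\Lambda\to G$, and take
\[
U=\bigoplus_{\gamma\in\Lambda}\gamma\ot T_{\bar\gamma}\ \subset\ \C\Lambda\ot T.
\]
This subalgebra is PI, because $\C\Lambda$ and $T$ are. By Lemma~\ref{lem:T} it is a crossed product of the PI domain $T_1$ by $\Lambda$. It therefore embeds in a crossed product of $\Frac(T_1)$ by $\Lambda$, and is a domain.

The coaction of $H$ on $T$ induces one on $U$. Given $h\in H$, choose a preimage $\sum a_i\ot b_i\in T\ot T$ of $1\ot h$ under the canonical map. That map preserves the $G$-grading, so we may assume $a_i\in T_{\bar\gamma_i^{-1}}$ and $b_i\in T_{\bar\gamma_i}$ for some $\gamma_i\in\Lambda$. Then
\[
\sum(\gamma_i^{-1}\ot a_i)\ot(\gamma_i\ot b_i)
\]
is a preimage of $1\ot h$ in $U\ot U$. So the canonical map for $U$ is surjective, and Proposition~\ref{prop:pi} applies.
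\end{proof}

\section{Pointed Hopf algebras of odd dimension}

\subsection{The infinitesimal braiding}

\begin{theorem}[{\cite[Theorem 1.1]{AHV}}]\label{thm:ahv}
Let $H$ be a pointed Hopf algebra of odd dimension, with group of grouplikes $G$ and infinitesimal braiding $V\in\YD(G)$. Then $V$ is of diagonal type as a braided vector space, and $H$ is a cocycle deformation of $B(V)\rtimes G$.
\end{theorem}

We fix such $H$, $G$ and $V$ until the end of Section~\ref{sect:obstruction}. The order of $G$ divides $\dim H$, and so is odd.

\begin{lemma}\label{lem:adapted}
The module $V$ has an adapted basis.
\end{lemma}

\begin{proof}
Suppose the braiding on a nonzero subspace $W\subset V$ is $q$ times the flip, with $q$ of odd order. As $B(W)\subset B(V)$ is finite-dimensional, we have $q\neq1$. So $W$ is of Cartan type, with all off-diagonal entries equal to $2-\ord(q)\neq0$. A Dynkin diagram of finite type has no triangles, and therefore $\dim W\leq2$.

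Take a basis $\{y_i\}$ of $V$ with $\mathfrak c(y_i\ot y_j)=p_{ij}y_j\ot y_i$. If $y_i$ has a nonzero component of degree $g$, then $g\cdot y_j=p_{ij}y_j$ for all $j$. So the elements of the support of $V$ act on $V$ by commuting operators.

Let $g$ and $h$ lie in the support, and let $v\in V_h$ be an eigenvector for $h$, with eigenvalue $q$. The vector $g^r\cdot v$ has degree $g^rhg^{-r}$, and this element acts on $V$ as $h$ does. Hence the braiding on the span of the $g^r\cdot v$ is $q$ times the flip. The number of distinct conjugates $g^rhg^{-r}$ is thus at most $2$. It is also odd, so $g$ and $h$ commute.

The support therefore generates an abelian normal subgroup $G_0$. The decomposition $V=\bigoplus V_g^\chi$ by degree and by character of $G_0$ is permuted by $G$, and each summand has dimension at most $2$. The stabilizer of a summand has odd order, so its irreducible representations have odd dimension, and it acts on the summand as a sum of characters. Decompose one summand in each $G$-orbit into stable lines, and translate these lines by $G$.
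\end{proof}

Being of Cartan type is a condition on pairs of basis vectors. In Heckenberger's list of rank two diagrams, only one non-Cartan family can have all labels of odd order.

\begin{theorem}[{\cite[Table 1]{H09}}]\label{thm:ranktwo}
Let $W$ be a $2$-dimensional braided vector space of diagonal type, with all $q_{ij}$ of odd order and $\dim B(W)<\infty$. If $W$ is not of Cartan type then, after renumbering,
\begin{equation}\label{eq:br}
q_{11}=\zeta,\qquad q_{22}=q,\qquad q_{12}q_{21}=q^{-1},
\end{equation}
where $\zeta$ has order $3$ and $q$ has odd order greater than $3$.
\end{theorem}

\subsection{An obstruction outside of Cartan type}\label{sect:obstruction}

Fix an adapted basis, with $g_i$, $\chi_i$ and $G_0$ as in Section~\ref{sect:cartan}. For $g\in G_0$, let $\Prim_g(H)$ be the space of elements $x$ with $\Delta(x)=x\ot1+g\ot x$. By the Taft-Wilson theorem,
\begin{equation}\label{eq:tw}
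\Prim_g(H)\cong\C(1-g)\oplus V_g
\end{equation}
as $G_0$-modules under conjugation. We lift each $x_i$ to an element of $\Prim_{g_i}(H)$ of weight $\chi_i$, again denoted $x_i$. This defines a Hopf map $TV\rtimes G_0\to H$.

The following observation is due to Etingof and Negron \cite[\S\S 6, 7]{EN}. We include a proof of the form we need.

\begin{lemma}\label{lem:inner}
Let $H$ act on a central simple division algebra $Q$. There are elements $c_i\in Q$ of $G_0$-weight $\chi_i$ such that $x_i\cdot a=c_ia-(g_i\cdot a)c_i$ for all $a\in Q$. If $y\in TV$ is primitive and $\mathbb N^\theta$-homogeneous, of $G$-degree $g$, then
\[
y\cdot a=y(c)a-(g\cdot a)y(c),
\]
where $y(c)$ is obtained by substituting $c_i$ for $x_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:faithful}, $Q$ is a separable algebra over $K=Z(Q)\cap Q^H$. So the $K$-linear skew derivation $x_i$ is inner, say with element $c_i$. For $h\in G_0$ the element $\chi_i(h)^{-1}h\cdot c_i$ defines the same skew derivation, and averaging gives a choice of weight $\chi_i$.

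Put $\ell_i(a)=c_ia$ and $\rho_i(a)=(g_i\cdot a)c_i$. Then $\rho_i\ell_j=q_{ij}\ell_j\rho_i$. So the assignments $x_i\ot1\mapsto\ell_i$ and $1\ot x_i\mapsto-\rho_i$ define a representation of the braided tensor product $TV\underline{\ot}TV$ on $Q$. Its composite with the comultiplication is the action of $TV$. A primitive $y$ therefore acts as $y(\ell)+y(-\rho)$, which has the form $a\mapsto y(c)a+(g\cdot a)b$ for some $b\in Q$. Since $y\cdot1=0$, we have $b=-y(c)$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
If $V$ is not of Cartan type, then $H$ is not realizable.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:ranktwo} we may assume that $x_1$ and $x_2$ satisfy \eqref{eq:br}. The elements $x_1^3$ and $y=\mathrm{ad}_{\mathrm{sk}}(x_2)^2(x_1)$, where $\mathrm{ad}_{\mathrm{sk}}$ is the braided commutator, are primitive in $TV$. Their images in $H$ are therefore skew primitive, and we begin by determining these images.

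The element $x_1^3$ has degree $g_1^3$ and weight $\chi_1^3$, and $\chi_1^3(g_1^3)=1$. Since no $q_{ii}$ equals $1$, the decomposition \eqref{eq:tw} gives
\begin{equation}\label{eq:cube}
x_1^3=\lambda(1-g_1^3),\qquad\text{where }\lambda=0\text{ unless }\chi_1^3=1.
\end{equation}

The element $y$ has degree $g=g_1g_2^2$ and weight $\chi=\chi_1\chi_2^2$. Here $\chi(g)=\zeta q^2$, which is not a cube root of $1$ and differs from $q$. Suppose $y\neq0$ in $H$. By \eqref{eq:tw} it gives a nonzero vector $x'\in V$ of degree $g$ and weight $\chi$. The vectors $x_2$ and $x'$ span a braided subspace with diagonal entries $q$ and $\zeta q^2$, whose off-diagonal entries have product $q^3\neq1$. By Theorem~\ref{thm:ranktwo} this subspace is of Cartan type, and so of type $A_2$, $B_2$ or $G_2$. Hence either $q^3=q^{-1}$, or else
\[
q^3=(\zeta q^2)^{-1}\quad\text{and}\quad q^3\in\{q^{-2},q^{-3}\}.
\]
These conditions force $q^4=1$, $\zeta=1$ or $q^6=1$, all of which are impossible. So $y=0$ in $H$.

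Now suppose $H$ has a Hopf-Galois action on a central simple division algebra $Q$, and take $c_1,c_2$ as in Lemma~\ref{lem:inner}. The action is faithful, so $c_2\neq0$. Let $\phi$ be the automorphism $a\mapsto c_2ac_2^{-1}$, which preserves the $G_0$-weight spaces.

The element $s=y(c)$ satisfies $sa=(g\cdot a)s$ for all $a$. Taking $a=s$ gives $s^2=\zeta q^2s^2$, so $s=0$. On the other hand,
\[
s=\big((\phi-qq_{21})(\phi-q_{21})(c_1)\big)\,c_2^2.
\]
We can therefore write $c_1=u+v$, with $u$ and $v$ of weight $\chi_1$ and
\[
\phi(u)=qq_{21}u=q_{12}^{-1}u,\qquad \phi(v)=q_{21}v.
\]

By \eqref{eq:cube} and Lemma~\ref{lem:inner}, the element $t=c_1^3-\lambda$ satisfies $ta=(g_1^3\cdot a)t$ for all $a$. Taking $a=c_2$ gives $\phi(t)=q_{12}^{-3}t=q^3q_{21}^3t$. Decompose both sides of
\[
(u+v)^3=t+\lambda
\]
into eigenvectors for $\phi$. The eigenvalues $q^jq_{21}^3$, for $0\leq j\leq3$, are distinct, and $q_{21}^3=1$ if $\lambda\neq0$. The components with $j=0$ give $v^3=\lambda$. Thus $v$ is algebraic over $\C$, and so is a scalar. As it has weight $\chi_1\neq1$, it is zero. We conclude that
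\[
c_1c_2=q_{12}c_2c_1.
\]

Finally, the element $z_i=c_i\#1-1\# x_i$ of $Q\# H$ acts on $Q$ as $\rho_i$. We have
\[
\rho_2\rho_1(a)=q_{21}(g_1g_2\cdot a)c_1c_2,\qquad
\rho_1\rho_2(a)=q_{12}(g_1g_2\cdot a)c_2c_1,
\]
so $z=z_2z_1-q_{21}z_1z_2$ acts as zero. Modulo $Q\ot F_1H$, where $F_\bullet H$ is the coradical filtration, $z$ is congruent to $x_2x_1-q_{21}x_1x_2$. This element is nonzero in $B(V)\subset\operatorname{gr}H$, because $q_{12}q_{21}\neq1$. So $z\neq0$, which contradicts Theorem~\ref{thm:cfm}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pointed}}

\begin{proof}[Proof of Theorem~\ref{thm:pointed}]
(i) If $V$ is of Cartan type, then $H$ is realizable by Theorem~\ref{thm:ahv}, Lemma~\ref{lem:adapted} and Theorem~\ref{thm:cartan}. Otherwise it is not, by Proposition~\ref{prop:obstruction}. If $\dim H$ is prime to $6$, then no $q_{ii}$ has order $3$, and $V$ is of Cartan type by Theorem~\ref{thm:ranktwo}.

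(ii) A finite-dimensional pointed Hopf algebra with abelian group of grouplikes $G$ is a cocycle deformation of $B(V)\rtimes G$ \cite{AG}. So Theorem~\ref{thm:cartan} applies.

The statements for $H^\ast$ follow from Theorem~\ref{thm:dual}.
\end{proof}

\section{Proof of Theorem~\ref{thm:form}}\label{sect:proof}

The proof has two parts. We first establish a divisibility property for representations of a general linear group. We then use it to control the rank of elements in a generic twisted form of $M_m(A)$.

\subsection{Representations of weight one}

Let $K$ be a field of characteristic $0$. All bimodules in this section are $K$-central. For a finite-dimensional simple $K$-algebra $P$, let $\GL_m(P)$ be the algebraic group over $K$ of units in $M_m(P)$. It is reductive, and it contains the group of scalars $\GG_m$. We say that a representation has \emph{weight one} if each scalar $t$ acts as multiplication by $t$. Note that the center of $P$ may be larger than $K$.

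\begin{lemma}\label{lem:div}
Let $P$ and $A$ be finite-dimensional $K$-algebras, with $P$ simple. Suppose the positive integer $\delta$ divides the dimension of every finite-dimensional $(P,A)$-bimodule. Then there is an $m\geq1$ with the following property: if $M$ is a finite-dimensional weight one representation of $\GL_m(P)$ with a commuting right $A$-module structure, then $m\delta$ divides $\dim_KM$.
\end{lemma}

\begin{proof}
Choose a finite Galois extension $L/K$, with group $\Gamma$, such that
\[
L\ot_KP=\prod_{i\in I}\End_L(W_i).
\]
As $P$ is simple, the $W_i$ all have the same dimension $d$. We show that $m=\delta|\Gamma|$ has the required property. Take $\GG=\GL_m(P)$.

The group $\Gamma$ acts on $L\ot_KP$, and permutes $I$. By the Skolem-Noether theorem, each $\gamma\in\Gamma$ acts as conjugation by a $\gamma$-semilinear bijection $u_\gamma$ of $\bigoplus_iW_i$, and $u_\gamma(W_i)=W_{\gamma i}$. We have
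\[
u_\gamma u_{\gamma'}=c(\gamma,\gamma')u_{\gamma\gamma'},
\]
where $c=(c_i)_{i\in I}$ is a $2$-cocycle with values in $(L^\times)^I$.

Over $L$ the group $\GG$ becomes $\prod_i\GL(W_i^{\oplus m})$. Its irreducible representations are
\[
V_\lambda=\bigotimes_{i\in I}S_{\lambda_i}(W_i^{\oplus m}),
\]
where each $\lambda_i$ is a dominant weight of $\GL_{md}$ and $S_{\lambda_i}$ is the corresponding rational Schur functor. By functoriality, $u_\gamma$ induces a semilinear bijection $V_\lambda\to V_{\gamma\lambda}$ which is compatible with the action of $\gamma$ on $\GG(L)$. Decompose
\[
L\ot_KM=\bigoplus_\lambda V_\lambda\ot_LM_\lambda,\qquad M_\lambda=\Hom_{\GG(L)}(V_\lambda,L\ot_KM).
\]
The $M_\lambda$ are right $A$-modules, and $\Gamma$ permutes the summands.

Fix a prime $p$, with valuation $\nu$, and a Sylow $p$-subgroup $\Pi\subset\Gamma$, of order $p^e$. Let $\Pi_\lambda$ be the stabilizer of $\lambda$ in $\Pi$. We group the summands into $\Pi$-orbits. It then suffices to prove, whenever $M_\lambda\neq0$, that
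\begin{equation}\label{eq:goal}
\nu\big([\Pi:\Pi_\lambda]\cdot\dim V_\lambda\cdot\dim M_\lambda\big)\geq\nu(m\delta).
\end{equation}

Let $a_i$ be the sum of the entries of $\lambda_i$. The diagonal matrix units in $\mathfrak{gl}_{md}$ act on $S_{\lambda_i}(W_i^{\oplus m})$ with one and the same integer trace, and their sum acts as the scalar $a_i$. Hence
\begin{equation}\label{eq:trace}
md\ \text{ divides }\ a_i\dim S_{\lambda_i}(W_i^{\oplus m}).
\end{equation}
Since $M$ has weight one, $\sum_ia_i=1$. So there is an index $j$ with $p\nmid a_j$. By \eqref{eq:trace}, the $j$-th tensor factor of $V_\lambda$ has dimension of valuation at least $\nu(md)$. There are now two cases.

\emph{Case 1: $p^e\nmid a_i$ for some $i\neq j$.} By \eqref{eq:trace}, the $i$-th tensor factor has dimension of valuation at least $\nu(m)-e=\nu(\delta)$. Together with the $j$-th factor, this gives \eqref{eq:goal}.

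\emph{Case 2: $p^e\mid a_i$ for all $i\neq j$.} Here $\Pi_\lambda$ fixes $j$. Indeed, either $e=0$ and $\Pi$ is trivial, or $j$ is the only index with $p\nmid a_j$. Since $\sum_ia_i=1$, we can write
\[
a=\varepsilon_j+p^eb,
\]
where $\varepsilon_j\in\mathbb Z^I$ is the $j$-th basis vector and $b\in\mathbb Z^I$ is $\Pi_\lambda$-invariant. The products $c^a=\prod_ic_i^{a_i}$ and $c^b=\prod_ic_i^{b_i}$ are $2$-cocycles of $\Pi_\lambda$ with values in $L^\times$, and $c^a=c_j(c^b)^{p^e}$. As $p^e$ annihilates $H^2(\Pi_\lambda,L^\times)$, the cocycles $c^a$ and $c_j$ are cohomologous.

The maps $u_\gamma$, for $\gamma\in\Pi_\lambda$, give projective semilinear actions on $W_j$ and $V_\lambda$, with multipliers $c_j$ and $c^a$. The formula $f\mapsto\gamma\circ f\circ u_\gamma^{-1}$ then gives one on $M_\lambda$, with multiplier $(c^a)^{-1}$. The multiplier on $W_j\ot_LM_\lambda$ is therefore a coboundary, and after rescaling we obtain a genuine semilinear action of $\Pi_\lambda$ on this space. It commutes with the left action of $P$ on $W_j$ and with the right action of $A$ on $M_\lambda$.

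By Galois descent, the fixed points form a $(P,A)$-bimodule of $K$-dimension $[\Gamma:\Pi_\lambda]\,d\dim M_\lambda$. This number is divisible by $\delta$, and $[\Gamma:\Pi]$ is prime to $p$, so
\[
\nu\big([\Pi:\Pi_\lambda]\cdot d\cdot\dim M_\lambda\big)\geq\nu(\delta).
\]
Since $\nu(\dim V_\lambda)\geq\nu(m)+\nu(d)$, we again obtain \eqref{eq:goal}.
\end{proof}

\subsection{The generic form}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
Take $P=A^H$ and $\delta=\dim_KA$. The algebra $A\ot_KP^{op}$ is semisimple, since we are in characteristic $0$. The module $A$ over this algebra has endomorphism ring $C_A(P)^{op}$, a division algebra, and so is simple. It is also faithful, by Lemma~\ref{lem:faithful}, and so it is the only simple module. Hence $\delta$ divides the dimension of every finite-dimensional $(A,P)$-bimodule. Taking $K$-linear duals, the same holds for $(P,A)$-bimodules. Choose $m$ as in Lemma~\ref{lem:div}.

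Let $\GG=\GL_m(P)$ and $\bar\GG=\GG/\GG_m$. The group $\bar\GG$ acts on $M_m(A)$ by conjugation. This action commutes with that of $H$, because $P$ consists of invariants.

Choose a closed embedding $\bar\GG\subset\GL_n$ over $K$. Let $\bar\GG$ act by left multiplication on the vector space $W$ of $n\times n$ matrices, and on its open subset $Y=\GL_n$. As $\bar\GG$ is reductive, the quotient $X=\bar\GG\backslash Y$ is an affine variety, and $Y\to X$ is a $\bar\GG$-torsor. Consider the $H$-module algebra
\[
\mathscr A=\big(\O(Y)\ot_KM_m(A)\big)^{\bar\GG}.
\]
By faithfully flat descent, $\mathscr A$ is a finite projective $\O(X)$-module and
\[
\O(Y)\ot_{\O(X)}\mathscr A\cong\O(Y)\ot_KM_m(A).
\]
Take $F=K(X)$, $E=K(Y)$ and $Q=F\ot_{\O(X)}\mathscr A$. Then $Q$ is finite-dimensional over $F$, and $E\ot_FQ\cong E\ot_KM_m(A)$ as $H$-module algebras. It remains to prove that $Q$ is a division algebra. For this it suffices to show that each nonzero $f\in\mathscr A$ is invertible in $E\ot_KM_m(A)$.

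Let $A^m$ be the space of column vectors. It is a faithful left $M_m(A)$-module, and hence a weight one representation of $\GG$, with a commuting right action of $A$. The element $f$ defines an endomorphism of $\O(Y)\ot_KA^m$ which commutes with $\O(Y)$, with $A$, and with the diagonal action of $\GG$. Let $r$ be its rank over $E$, so that $0<r\leq m\delta$. Consider
\[
N=\operatorname{im}(f)\cap\big(\O(W)\ot_KA^m\big).
\]
This is a finitely generated module over the polynomial ring $\O(W)$, and it is stable under $\GG$ and $A$. It has rank $r$, since $\O(Y)$ is a localization of $\O(W)$.

View $K$ as the residue field at the origin of $W$. A finite projective resolution of $N$ shows that
\[
r=\sum_i(-1)^i\dim_K\Tor_i^{\O(W)}(N,K).
\]
These Tor groups are finite-dimensional, and they are the homology of the Koszul complex $N\ot_K\bigwedge^\bullet W^\ast$. This is a complex of representations of $\GG$ with a commuting right action of $A$. Its terms have weight one, because $\GG_m$ acts trivially on $W$.

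By Lemma~\ref{lem:div}, each Tor group has dimension divisible by $m\delta$. So $m\delta$ divides $r$, and therefore $r=m\delta$. Thus $f$ acts invertibly on the faithful module $E\ot_KA^m$, and is a unit in the finite-dimensional algebra $E\ot_KM_m(A)$.
\end{proof}

\section{A non-Galois example}\label{sect:example}

If a finite group $G$ acts on a division algebra $Q$ over $\C$, then $\rank_{Q^G}Q$ divides $|G|$ \cite[Theorem 3.1]{CE}. For a Hopf action on a central simple division algebra, the degree of the center over the central invariants divides $\dim H$ \cite{E}. Theorem~\ref{thm:form} shows that there is no such divisibility for the division algebra itself.

\begin{proposition}
Let $q$ be a root of $1$ of odd order $\ell\geq3$, and let $H=u_q(\mathfrak{sl}_2)$, of dimension $\ell^3$. There is an action of $H$ on a central simple division algebra $Q$ with $\rank_{Q^H}Q=2\ell^2$.
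\end{proposition}

\begin{proof}
Let $U$ be the De Concini-Kac form of quantum $\mathfrak{sl}_2$, and let $Z_0$ be its central Hopf subalgebra of $\ell$-th powers, so that $H=U/Z_0^+U$. We use the following facts from \cite{DK}. The division algebra $\Frac(U)$ has degree $\ell$ over its center. This center is generated over $K_0=\Frac(Z_0)$ by the Casimir element $\Omega$. With a suitable normalization, we can write $\Omega=y+y^{-1}$ in a quadratic extension, where $t=y^\ell+y^{-\ell}$ is one of three independent variables generating $K_0$.

The field $L=K_0(y)$ is Galois over $K_0$, with dihedral group of order $2\ell$. Its subfields $K_0(\Omega)$ and $K=K_0(qy+q^{-1}y^{-1})$ are the fixed fields of two distinct reflections. So $[L:K]=2$ and $L=K(\Omega)$. Since $\ell$ is odd,
\[
C=L\ot_{K_0(\Omega)}\Frac(U)
\]
is a division algebra. It has dimension $2\ell^2$ over $K$, and it is generated over $K$ by $U$.

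Take $A=\End_K(C)$. We map $U$ to $A$ by left multiplication, and let $U$ act on $A$ by $h\cdot a=h_1aS(h_2)$. The Hopf subalgebra $Z_0$ maps to the center $K$ of $A$, so this action factors through $H$. The invariants form the centralizer of $C$ in $A$, which is $C^{op}$. Their centralizer in turn is the division algebra $C$. Corollary~\ref{cor:criterion} now gives an action on a central simple division algebra $Q$ with
\[
\rank_{Q^H}Q=\dim_KA/\dim_KC=2\ell^2.\qedhere
\]
\end{proof}

\end{document}
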